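\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\LinesNumbered

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cuts}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Explainable $k$-Medians in Every $\ell_p$ Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explainable $k$-medians clustering, where the clusters must be the leaves of a decision tree whose nodes compare one coordinate with a threshold. The price of explainability is the worst-case factor by which this requirement increases the clustering cost. Under the $\ell_1$ norm the price is known to be $\Theta(\log k)$. Under the Euclidean norm it was only known to lie between $\Omega(\log k)$ and $O(\log^{5/4}k\,\log\log k)$, and the best upper bound for $\ell_p$ grows linearly with $p$.

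We determine the price for every $k\ge 2$ and every $1\le p\le\infty$. Up to absolute constant factors it equals
\[ \log k\cdot\log\bigl(1+\min\{p,\log k\}\bigr). \]
In particular, it is $\Theta(\log k)$ for Euclidean $k$-medians and $\Theta(\log k\log\log k)$ for $\ell_\infty$. The upper bound is attained by a randomized polynomial-time algorithm that sees only a set of reference centers. Its design resembles weighted reservoir sampling. Cuts are sampled with exponential keys in geometrically growing epochs, and the weight of a cut that suddenly becomes heavy is withheld and then released one level at a time.
\end{abstract}

\section{Introduction}
We study how much is lost when a clustering has to be easy to explain. An optimal $k$-medians clustering assigns each point to its nearest center, so the reason for an assignment may involve every feature of the point. When the clusters are groups of patients or of loan applicants, one would prefer a sequence of tests such as ``age is at most $40$''. Dasgupta, Frost, Moshkovitz and Rashtchian~\cite{DFMR20} proposed to measure the cost of insisting on such tests.

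The {\bf explainable $k$-medians} problem is as follows. The input is a finite multiset $X\subset\R^d$. Its unconstrained cost under the $\ell_p$ norm is $\OPT_p(X)=\min_{|C|=k}\sum_{x\in X}\min_{c\in C}\|x-c\|_p$.

\begin{definition}
A \emph{cut} $(i,\theta)$ divides $\R^d$ into the sides $\{z:z_i\le\theta\}$ and $\{z:z_i>\theta\}$. A \emph{threshold tree} $T$ is a binary decision tree with a cut at each internal node. If its leaves partition $X$ into $X_1,X_2,\dots$, then $\cost_p(X,T)=\sum_a\min_{z\in\R^d}\sum_{x\in X_a}\|x-z\|_p$.
\end{definition}

\begin{definition}
The \emph{price of explainability} $\Pi_p(k)$ is the supremum, over all $d$ and all $X\subset\R^d$ with $\OPT_p(X)>0$, of $\min_T\cost_p(X,T)/\OPT_p(X)$. The minimum is over threshold trees with at most $k$ leaves.
\end{definition}

For $p=1$ the price is $\Theta(\log k)$~\cite{DFMR20,GPSY23,MS23}. That case is special, because a uniformly random cut separates two points with probability proportional to their $\ell_1$ distance. No distribution on cuts has this property for $p>1$. The known algorithms instead adapt the distribution to the centers in the current node. A single cut then changes the law of all later cuts, and it becomes hard to tell where a point will end up once it has lost its center. The order of the price has remained open for every $p>1$, including the Euclidean case, which was first studied in~\cite{MS21}.

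\subsection{Contributions}
Logarithms are to base $2$ unless written $\ln$. Asymptotic notation hides only absolute constants, which do not depend on $p$, $k$ or $d$.

\medskip
\noindent$\bullet$ We prove that the price of explainability for Euclidean $k$-medians is $\Theta(\log k)$, and that the same order holds for every fixed finite $p$ (Corollary~\ref{cor:basic}). The previous best upper bound, due to Makarychev, Papanikolaou and Shan~\cite{MPS25}, was $O(p\log^{1+1/p-1/p^2}k\,\log\log k)$.

\medskip
\noindent$\bullet$ We show that $\Pi_p(k)=O(\log k\cdot\log(1+\min\{p,\log k\}))$ for all $1\le p\le\infty$ (Theorem~\ref{thm:upper}). This reduces the dependence on $p$ from linear to logarithmic. The guarantee holds in expectation for each point separately, and the algorithm does not look at the data.

\medskip
\noindent$\bullet$ We prove a matching lower bound for all $p$ and $k$ (Theorem~\ref{thm:lower}). The earlier lower bounds known to us are all of order $\log k$.

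\begin{center}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|}
\hline
Norm & Earlier bounds & This work\\ \hline
$\ell_1$ & $\Theta(\log k)$ \cite{DFMR20,GPSY23,MS23} & (same)\\ \hline
$\ell_2$ & $\Omega(\log k)$ \cite{MS21}, \ $O(\log^{5/4}k\,\log\log k)$ \cite{MPS25} & $\Theta(\log k)$\\ \hline
$\ell_p$ & $O(p\log^{1+1/p-1/p^2}k\,\log\log k)$ \cite{MPS25} & $\Theta(\log k\cdot\log(1+\min\{p,\log k\}))$\\ \hline
$\ell_\infty$ & --- & $\Theta(\log k\log\log k)$\\ \hline
\end{tabular}
\end{center}

\subsection{Our Techniques}
As in earlier work, we start from $k$ reference centers and cut until each leaf holds one of them. A point $x$ is assigned to the center in its leaf, and we compare this with its distance to the nearest center $c$.

\medskip
\noindent{\bf On the Difficulty of Reusing the $\ell_1$ Analysis:}
The tight analyses for $\ell_1$~\cite{GPSY23,MS23} let cuts arrive according to exponential clocks of fixed rates. A center dies when it is cut off from $x$, and $x$ receives the last survivor. For $p>1$, the algorithms of~\cite{MS21,MPS25} give the cut $(i,\theta)$ a rate proportional to $|\theta-o_i|^{p-1}$, where $o$ is an anchor that moves as the node shrinks. After $x$ is separated from $c$, the anchor in the node of $x$ may jump, and cuts that had negligible rate may become heavy at once. A group of centers that would have lived long next to $c$ can then die quickly next to $x$. The existing analyses therefore pay either the diameter of the node, or the full approximation ratio times the distance to a fallback center.

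\medskip
\noindent{\bf Algorithmic Ideas for Explainable $k$-Medians:}
Our design resembles that of the weighted reservoir sampler of Jayaram, Sharma, Tirthapura and Woodruff~\cite{JSTW19}. There an item of weight $w$ gets the key $w/E$ with $E$ exponential, and the execution is divided into epochs with geometric thresholds on the keys. Heavy items would break the relation between epochs and weight, so they are sorted into levels and withheld from the sampler until they are no longer heavy.

Our items are cuts. In each epoch a node samples one of its centers as a pivot $o$, and would like to give the cut $(i,\theta)$ the weight $|\theta-o_i|^{p-1}$. It uses $\phi(i,\theta)^{p-1}$ instead, where the \emph{level} $\phi(i,\theta)$ moves toward $|\theta-o_i|$ by at most a factor of $2$ per epoch. Thus our items are released by elapsed time, whereas those of~\cite{JSTW19} are released by a count. The withheld weight is concentrated near recent pivots, so any two points are still separated at nearly the intended rate.

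\medskip
\noindent{\bf Two Budgets:}
Let $y$ be the expected cost of $x$ if a given cut separates it from $c$ at a given time. We must integrate $\phi^{p-1}y$ over cuts and times. After a normalization we use $\phi^{p-1}y\le\phi^p+y^p$ and bound the two integrals separately.

The integral of $\phi^p$ is controlled by the distances from $c$ to the pivots. A random pivot is likely to be far from $c$ only if the previous epoch removed many centers, so these terms telescope to $O(\log k)$ for fixed $p$.

The integral of $y^p$ is where withholding is used. Consider the centers on $x$'s side of the cut. If the last of them dies at time $\zeta$, then $y^p$ is at most about $(\log k)/\zeta$. Since levels change slowly, their lifetime is roughly the same whether or not the cut is made. Hence the cut is expensive only during the last few epochs in which it can be made at all, and this integral is also $O(\log k)$ for fixed $p$.

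\medskip
\noindent{\bf Large $p$:}
Both estimates tolerate a change of the weights by a factor $2^{O(p)}$. We use this freedom to move each threshold, within a dyadic interval, to a place where its chance of doing harm is paid for by the number of centers it removes. This is a randomized form of Seymour's region growing~\cite{Sey95}, and it costs a factor $O(\log\min\{p,\log k\})$. The lower bound uses random centers whose coordinates have doubly exponential tails, which is the case where region growing is tight.

\subsection{Related Work}
For $\ell_1$, Dasgupta et al.~\cite{DFMR20} proved the bounds $\Omega(\log k)$ and $O(k)$. Random cuts gave polylogarithmic upper bounds in~\cite{MS21,GJPS21,EMN22}, and the order $\log k$ was reached by Gupta, Pittu, Svensson and Yuan~\cite{GPSY23} and by Makarychev and Shan~\cite{MS23}. Makarychev and Shan~\cite{MS21} gave the first bounds for $\ell_2$, namely $\Omega(\log k)$ and $\tilde O(\log^{3/2}k)$. The algorithm of~\cite{MPS25} extends theirs to finite $p$, and uses Poisson clocks for a dynamic implementation. Sums of powers of distances, such as the $k$-means objective, behave differently and have price polynomial in $k$~\cite{GJPS21,EMN22,GPSY23}.

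Several other ingredients are borrowed. Random keys for weighted sampling go back at least to~\cite{ES06}, and precision sampling to~\cite{AKO11}. Telescoping logarithms of cluster sizes and truncated exponential thresholds are familiar from metric partitioning~\cite{Bar96,FRT04}. Doubly exponential tails appear in Indyk's near neighbor structure for $\ell_\infty$~\cite{Ind01}, and their product measure appears in the lower bound of Andoni, Croitoru and P\u{a}tra\c{s}cu~\cite{ACP08}. Our hard instance places data points around random centers in the way~\cite{MS21} does for $\ell_2$.

\medskip
\noindent{\bf Roadmap:} Section~\ref{sec:prelim} fixes notation and collects facts about random cuts. Section~\ref{sec:main} gives the algorithm and its analysis, which settles the Euclidean case. Section~\ref{sec:large} proves the upper and lower bounds for general $p$, and Section~\ref{sec:conc} lists open questions.

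\section{Preliminaries and Basic Results}\label{sec:prelim}

\subsection{Preliminaries}
We write $\|\cdot\|$ for $\|\cdot\|_p$. Let $C$ be a set of $k\ge2$ distinct reference centers. Our trees have exactly one center in each leaf, and $T(x)$ denotes the center in the leaf of $x$. A random tree has \emph{ratio} $R$ if
\[ \E\|x-T(x)\|\le R\,\|x-c\|\qquad\text{for all }x\in\R^d\text{ and }c\in C. \]
If every $C$ admits ratio $R$, then taking $C$ optimal for $X$ gives $\Pi_p(k)\le R$.

For the upper bounds we make two simplifications. First, every $\ell_p$ norm with $p\ge\log d$ is within a factor $2$ of $\ell_\infty$. We may therefore assume $p\le\max\{2,\log d\}$, so that $p$ is finite. Second, we translate and scale $C$ so that it lies in $[0,1]^d$ and has $\ell_\infty$ diameter $1$, and we use only cuts from $\cuts=[d]\times(0,1)$. Let $x'$ be the point of the cube obtained by clamping each coordinate of $x$. Then $T(x')=T(x)$, and both $\|x-x'\|$ and $\|x'-c\|$ are at most $\|x-c\|$. At the cost of adding $1$ to the ratio, it suffices to consider $x\in[0,1]^d$.

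We give $\cuts$ the Lebesgue measure on each axis. For a function $w\ge0$ on $\cuts$ and a set $B\subseteq\cuts$ we write $w(B)=\int_Bw$. The set of cuts that put $z$ and $z'$ on different sides is $\Sep(z,z')$. For points of the cube it consists of one interval of length $|z_i-z'_i|$ on each axis $i$. A cut \emph{splits} a leaf if the leaf has centers on both sides of it. A \emph{gap} of a leaf is an interval on some axis between two consecutive distinct coordinates of its centers. Up to endpoints, the splitting cuts are the union of the gaps.

\subsection{Basic Results}
The first fact is the standard link between exponential keys and Poisson processes.

\begin{proposition}\label{prop:keys}
Let $w$ be positive and bounded. Give each gap $g$ of a leaf the key $v_g=w(g)/E_g$, where the $E_g$ are independent exponentials of rate $1$. Let $v$ be the largest key, and draw $e$ from the corresponding gap with density proportional to $w$. Then $(1/v,e)$ is distributed as the first point $(t,e)$ of a Poisson process of splitting cuts with intensity $w(e)\,de\,dt$.
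\end{proposition}
\begin{proof}
In the Poisson process, the first arrival times in the gaps are independent exponentials of rates $w(g)$, as are the variables $1/v_g$. The position of an arrival within its gap is independent of the times and has density proportional to $w$.
\end{proof}

We also use the \emph{compensation formula} for marked point processes (see~\cite[Chapter VIII]{Bre81}). Suppose cuts arrive at rate $w_t(e)$, and both $w_t(e)$ and $H(t,e)\ge0$ are predictable, that is, determined by the history before time $t$. Then
\begin{equation}\label{eq:comp}
\E\sum_{\text{arrivals }(t,e)}H(t,e)=\E\iint H(t,e)\,w_t(e)\,de\,dt .
\end{equation}

Next we measure how quickly a set of centers is cut off from a fixed center $c$. Let $\emptyset\ne S\subseteq C\setminus\{c\}$, and let $h$ be a positive bounded function on $\cuts$. Let $\kappa(S,h)$ be the probability that a Poisson set of cuts with intensity $h$ meets $\Sep(c,q)$ for every $q\in S$. The map $s\mapsto\kappa(S,sh)$ is continuous and strictly increasing from $0$ to $1$. We define the \emph{speed} $\nu=\nu(S,h)$ by $\kappa(S,h/\nu)=1/2$.

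\begin{proposition}\label{prop:speed}
Let $s>0$ and $\nu=\nu(S,h)$.
\begin{enumerate}
\item[(a)] If $\emptyset\ne S'\subseteq S$ and $h'\ge sh$, then $\nu(S',h')\ge s\nu$.
\item[(b)] If $s\nu\ge1$, then $\kappa(S,sh)\ge1/2$.
\item[(c)] In all cases, $\kappa(S,sh)\le2s\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a) and (b) hold because $\kappa$ does not decrease when $h$ grows or $S$ shrinks. For (c) we may assume $s\nu<1/2$. Put $n=\lfloor1/(s\nu)\rfloor\ge1/(2s\nu)$. A Poisson set of intensity $nsh$ is a union of $n$ independent sets of intensity $sh$. Hence $1/2\le1-\kappa(S,nsh)\le(1-\kappa(S,sh))^n$, which gives $\kappa(S,sh)\le(\ln2)/n\le2s\nu$.
\end{proof}

\section{Explainable $k$-Medians via Precision Sampling}\label{sec:main}
The algorithm runs on an artificial clock. Set
\[ r=2^{p-1/2},\qquad t_j=r^j/d,\qquad \tau_j=t_{j+1}-t_j=(r-1)t_j. \]
The clock starts at $t_0$, and \emph{epoch} $j$ is the time interval $[t_j,t_{j+1})$. Since $\sqrt2\le r\le2^p$, we have $\tau_j\le2^pt_j$ and $t_{j+1}\le4\tau_j$.

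Each leaf stores a \emph{level function} $\phi:\cuts\to(0,1]$, which is identically $1$ at the start. When a leaf is split, both children inherit its level function. At the beginning of each epoch $j\ge1$, every leaf draws a uniformly random \emph{pivot} $o$ from its own centers and replaces $\phi$ by
\begin{equation}\label{eq:update}
\phi'(i,\theta)=\operatorname{median}\bigl\{\phi(i,\theta)/2,\ |\theta-o_i|,\ 2\phi(i,\theta)\bigr\}.
\end{equation}
The bound $\phi'\le2\phi$ is the withholding step. The next lemma shows that it leaves few cuts at low levels.

\begin{lemma}\label{lem:level}
The update~\eqref{eq:update} satisfies $\phi/2\le\phi'\le2\phi$ and $\phi'\le\max\{\phi/2,|\theta-o_i|\}$. In epoch $j$ we have $2^{-j}\le\phi\le1$. Moreover, for every axis $i$ and every $z>0$, the set $\{\theta:\phi(i,\theta)<z\}$ has measure at most $4z$.
\end{lemma}
\begin{proof}
Only the last statement needs an argument. It holds for $\phi\equiv1$. Since $\phi'\ge\min\{2\phi,|\theta-o_i|\}$, the set $\{\phi'<z\}$ lies in $\{\phi<z/2\}\cup\{|\theta-o_i|<z\}$. By induction its measure is at most $2z+2z$.
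\end{proof}

A \emph{weight rule} computes a function $w$ on $\cuts$ from the centers of a leaf, its level function and the epoch number. The \emph{basic rule} is $w=\phi^{p-1}$. A leaf samples its next cut with the keys of Proposition~\ref{prop:keys}, and accepts it only if the key is large enough for the cut to arrive within the current epoch. Algorithm~\ref{alg:grow} gives the details. The output is $T=\texttt{Grow}(C,1,0,t_0)$.

\begin{algorithm}[ht]
\caption{\texttt{Grow}$(S,\phi,j,t)$}\label{alg:grow}
\KwIn{the centers $S$ of a leaf, its level function $\phi$, the epoch $j$ and the time $t$}
\lIf{$|S|=1$}{\Return a single leaf}
Compute $w$ from the weight rule\;
Give each gap $g$ the key $w(g)/E_g$, using a fresh exponential $E_g$\;
Let $g$ be the gap with the largest key, and let $v$ be that key\;
\eIf{$v>1/(t_{j+1}-t)$}{
Draw a cut $e\in g$ with density proportional to $w$, and let it split $S$ into $S',S''$\;
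\Return a node with cut $e$ and subtrees \texttt{Grow}$(S',\phi,j,t+1/v)$, \texttt{Grow}$(S'',\phi,j,t+1/v)$\;
}{
Draw a uniform pivot $o\in S$ and compute $\phi'$ by~\eqref{eq:update}\;
\Return \texttt{Grow}$(S,\phi',j+1,t_{j+1})$\;
}
\end{algorithm}

We analyze a class of rules, so that the analysis can be reused in Section~\ref{sec:large}. Consider a leaf with $n$ centers. If $(i,\theta')$ splits it, let $\gamma_i(\theta,\theta')=\log(n/n')$, where $n'$ is the number of its centers on the side of $(i,\theta')$ that contains the points with $i$-th coordinate $\theta$. Otherwise let $\gamma_i(\theta,\theta')=0$. The \emph{gain} at $(i,\theta)$ is
\[ G(i,\theta)=\int_0^1w(i,\theta')\,\gamma_i(\theta,\theta')\,d\theta'. \]

\begin{definition}\label{def:adm}
Let $0<\eps\le1\le A$ and $M\ge0$. A weight rule is \emph{$(\eps,A,M)$-admissible} if the following hold in every state that a leaf can reach.
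\begin{enumerate}
\item[(W1)] $\eps\phi^{p-1}\le w\le A\phi^{p-1}$.
\item[(W2)] $w(I)\ge(|I|/8)^p$ for every interval $I$ on every axis.
\item[(W3)] $w(e)\,u\le M\,G(e)+2\eps\,\phi(e)^p+A\,u^p$ for every splitting cut $e$ and every $u\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
The basic rule is $(1,1,0)$-admissible.
\end{lemma}
\begin{proof}
(W1) is immediate, and (W3) follows from $\phi^{p-1}u\le\phi^p+u^p$. By Lemma~\ref{lem:level}, $\phi\ge|I|/8$ on at least half of $I$. So $w(I)\ge(|I|/2)(|I|/8)^{p-1}$, which gives (W2).
\end{proof}

\subsection{Analysis}
Fix an $(\eps,A,M)$-admissible rule and put $L=\ln k+3$. By Proposition~\ref{prop:keys}, we may think of all cuts in $\cuts$ as arriving at each leaf at rate $w$, with those that do not split the leaf being ignored. For the analysis we let this continue forever, also at leaves with one center.

We will follow the leaf that contains a fixed point, and write $w_t$ for its weight function just before time $t$. Its arrivals can be generated from a single Poisson process of triples $(t,e,u)$ with unit intensity, by keeping those with $0\le u\le w_t(e)$. This gives a coupling that we use twice. If throughout some time window $w_t$ is bounded above by a function known at the start of the window, then the arrivals in the window are contained in a Poisson set of the corresponding intensity. If $w_t$ is bounded below by such a function, then they contain such a set.

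\begin{proposition}\label{prop:survive}
Fix $z\in[0,1]^d$ and follow its leaf from an arbitrary state at time $t$. For a center $q\ne z$, let $R_q$ be the time from $t$ until a cut in $\Sep(z,q)$ arrives. Then
\[ \Pr[R_q>s]\le\exp\bigl(-8^{-p}\|z-q\|^ps\bigr), \]
and $Z=\max_q\|z-q\|^pR_q$ satisfies $(\E Z^2)^{1/2}\le8^p(L-1)$.
\end{proposition}
\begin{proof}
By (W2), cuts in $\Sep(z,q)$ arrive at rate at least $8^{-p}\|z-q\|^p$ at all times. This gives the tail bound. By a union bound, $\Pr[8^{-p}Z>\ln k+s]\le\exp(-s)$, so $8^{-p}(\E Z^2)^{1/2}\le\ln k+\sqrt2$.
\end{proof}

From now on fix a center $c$. A cut in $\Sep(c,q)$ that arrives while $q$ shares a leaf with $c$ splits that leaf. So Proposition~\ref{prop:survive} shows that the algorithm terminates almost surely. Apply it with $z=c$ and $t=t_0$, and put $Z_c=\max_q\|c-q\|^p(t_0+R_q)$. Since $\|c-q\|^pt_0\le1$, we obtain
\begin{equation}\label{eq:radius}
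(\E Z_c^2)^{1/2}\le8^pL,\qquad \|q-c\|^p\le Z_c/t\ \text{ for every $q$ in the leaf of $c$ just before time $t$.}
\end{equation}
Let $o^j$ and $\phi_j$ be the pivot and the level function of the leaf of $c$ in epoch $j$. Inequality~\eqref{eq:radius} bounds the distance from $c$ to each single pivot. The next proposition gives essentially the same bound for all the pivots together.

\begin{proposition}\label{prop:pivot}
$\sum_{j\ge1}\tau_{j-1}\,\E\|o^j-c\|^p\le8^p\ln k$.
\end{proposition}
\begin{proof}
Let $C_j$ be the set of centers in the leaf of $c$ at time $t_j$. Condition on the history up to time $t_{j-1}$, and put $f(q)=8^{-p}\tau_{j-1}\|q-c\|^p$. By Proposition~\ref{prop:survive}, each $q\in C_{j-1}$ belongs to $C_j$ with probability at most $\exp(-f(q))$. Hence $\E\sum_{q\in C_j}\exp f(q)\le|C_{j-1}|$. The pivot is uniform in $C_j$, so two applications of Jensen's inequality give
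\[ \E f(o^j)\le\E\ln\Bigl(\frac1{|C_j|}\sum_{q\in C_j}\exp f(q)\Bigr)\le\ln|C_{j-1}|-\E\ln|C_j|. \]
Take expectations and sum over $j$.
\end{proof}

Now fix $x\in[0,1]^d$. If $x$ is a center then $T(x)=x$, so assume that it is not. Put $\delta=\|x-c\|$, $\delta_i=|x_i-c_i|$ and $D=\Sep(x,c)$. Let $\mu$ be the measure on $D$ with density $1/\delta_i$ on axis $i$. It gives mass $1$ to each axis with $\delta_i>0$. Viewing $\delta_i$ as a function of the cut $(i,\theta)$, we therefore have $\int\delta_i^p\,d\mu=\delta^p$. The first of our two budgets is
\[ \Phi=\sum_{j:\ \tau_j\delta^p\le1}\tau_jb_j,\qquad\text{where }\ b_j=\int\phi_j^p\,d\mu. \]

\begin{lemma}\label{lem:Phi}
$\E\Phi\le4\cdot32^pL$.
\end{lemma}
\begin{proof}
For $(i,\theta)\in D$ we have $|\theta-o^j_i|\le|c_i-o^j_i|+\delta_i$. Lemma~\ref{lem:level} then gives
$\phi_j^p\le2^{-p}\phi_{j-1}^p+2^{p-1}(|c_i-o^j_i|^p+\delta_i^p)$ on $D$. Integrating against $\mu$ and using $2^{-p}r=2^{-1/2}$, we get
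\[ \tau_jb_j\le2^{-1/2}\tau_{j-1}b_{j-1}+2^{p-1}\tau_j\bigl(\|c-o^j\|^p+\delta^p\bigr)\qquad(j\ge1). \]
Also $\tau_0b_0\le\tau_0d\le2^p$. Sum over the finitely many $j$ with $\tau_j\delta^p\le1$. The terms $\tau_j\delta^p$ form a geometric series with sum at most $4$, and $\tau_j\le2^p\tau_{j-1}$. By Proposition~\ref{prop:pivot},
\[ (1-2^{-1/2})\,\E\Phi\le2^p+2^{p-1}(16^p\ln k+4)\le32^pL.\qedhere \]
\end{proof}

Put $h_j=\tau_j\phi_j^{p-1}$ and $\eta_j=h_j(D)$. Since $\phi_{j+1}\ge\phi_j/2$, our choice of $r$ ensures that
\begin{equation}\label{eq:growth}
h_{j+1}\ge\sqrt2\,h_j .
\end{equation}
Let $j^*$ be the first epoch $j$ with $\tau_j\delta^p>1$ or $\eta_j>1/\eps$. Whether $j^*=j$ is known at the start of epoch $j$. Let $\mathcal{E}$ be the event that $x$ and $c$ are placed in different leaves before time $t_{j^*}$. Outside this event, the radius of the leaf is already a good enough bound.

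\begin{lemma}\label{lem:late}
$\E\bigl[\|x-T(x)\|\,\mathbf 1_{\neg\mathcal{E}}\bigr]\le(17+10\cdot32^p\eps)\,L\delta$.
\end{lemma}
\begin{proof}
Suppose $\mathcal{E}$ fails, and write $\tau=\tau_{j^*}$. Then $T(x)$ lies in the leaf of $c$ at time $t_{j^*}\ge2^{-p}\tau$, so~\eqref{eq:radius} gives $\|T(x)-c\|\le2(Z_c/\tau)^{1/p}$. If $\tau\delta^p>1$, this is at most $2\delta Z_c^{1/p}$. Otherwise $\tau b_{j^*}\le\Phi$, and H\"older's inequality gives
\[ \frac1\eps<\eta_{j^*}=\tau\int\delta_i\,\phi_{j^*}^{p-1}\,d\mu\le\tau\,\delta\,b_{j^*}^{1-1/p}\le\tau^{1/p}\,\delta\,\Phi^{1-1/p}. \]
In this case $\|T(x)-c\|\le2\eps\delta Z_c^{1/p}\Phi^{1-1/p}\le2\eps\delta(Z_c+\Phi)$. In both cases
\[ \|x-T(x)\|\le\delta+2\delta Z_c^{1/p}+2\eps\delta(Z_c+\Phi). \]
The lemma follows from $\E Z_c^{1/p}\le8L$, $\E Z_c\le8^pL$ and Lemma~\ref{lem:Phi}.
\end{proof}

We turn to the event $\mathcal{E}$. Let $\sigma$ be the smaller of $t_{j^*}$ and the time at which $x$ and $c$ are placed in different leaves. For $t\le\sigma$ and $e\in D$, let $S(t,e)$ be the set of centers that are in their common leaf just before time $t$ and lie on $x$'s side of $e$. The cut $e$ splits this leaf exactly when $S(t,e)\ne\emptyset$. In that case define the \emph{penalty} $y(t,e)$ to be the expectation of $\|x-T(x)\|$ when the algorithm is continued from the state obtained by applying $e$ at time $t$. Otherwise put $y(t,e)=0$. By the Markov property and~\eqref{eq:comp},
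\begin{equation}\label{eq:early}
\E\bigl[\|x-T(x)\|\,\mathbf 1_{\mathcal{E}}\bigr]=\E\int_{t_0}^{\sigma}\!\!\int_Dw_t(e)\,y(t,e)\,de\,dt .
\end{equation}

The next proposition is the step that uses withholding. It says that a cut is cheap as long as the centers behind it are dying slowly. Put $Z^*=2^p(2+Z_c)+8^pL$. By~\eqref{eq:radius}, $(\E(Z^*)^2)^{1/2}\le2\cdot16^pL$.

\begin{proposition}\label{prop:penalty}
Let $t<\sigma$ lie in epoch $j$, let $e\in D$, and suppose $S=S(t,e)\ne\emptyset$. Put $\omega=\nu(S,h_j)+\eta_j$. Then
\[ y(t,e)^p\le\frac{2Z^*}{t_j}\,\min\{1,A\omega\}^{1/4}. \]
\end{proposition}
\begin{proof}
Apply $e$ at time $t$ and follow the leaf of $x$, whose set of centers is now $S$. Probabilities and expectations in this proof refer to this continuation. Take $R_q$ and $Z$ from Proposition~\ref{prop:survive} with $z=x$, and put $\zeta=t+\max_{q\in S}R_q$.

A cut that arrives before time $\zeta$ has a center attaining this maximum on $x$'s side. So if it separates some center of the leaf from $x$, it splits the leaf and removes that center. It follows that every $q\in S$ with $t+R_q<\zeta$ is removed, and so the center $a=T(x)$ satisfies $t+R_a=\zeta$. Therefore
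\[ \zeta\,\|x-a\|^p=t\|x-a\|^p+R_a\|x-a\|^p\le U+Z,\qquad\text{where }\ U=t\max_{q\in S}\|x-q\|^p. \]
The quantity $U$ is determined by the history before $t$. Since $j<j^*$, we have $t\delta^p\le4\tau_j\delta^p\le4$. So~\eqref{eq:radius} gives $U\le2^{p-1}(4+Z_c)$, and hence $U+8^pL\le Z^*$.

Let $N\ge0$ be such that $\zeta$ lies in epoch $j+N$, so that $\zeta\ge t_jr^N$. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:yN}
y(t,e)^p\le\E\|x-a\|^p\le\frac{\E[(U+Z)r^{-N}]}{t_j}\le\frac{U+8^pL}{t_j}\,\bigl(\E r^{-2N}\bigr)^{1/2}.
\end{equation}

It remains to show that $N$ is rarely small. Whichever pivots are drawn, the leaf of $x$ has level function at most $2^l\phi_j$ in epoch $j+l$. By (W1) and $2^{p-1}\le r$, its weight function in that epoch is at most $Ar^l\phi_j^{p-1}$. The epoch has length $r^l\tau_j$. So the cuts that arrive between time $t$ and the end of epoch $j+n$ are contained in a Poisson set of intensity $2Ar^{2n}h_j$, because $\sum_{l\le n}r^{2l}\le2r^{2n}$.

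If $N\le n$, this set meets $\Sep(x,q)$ for every $q\in S$. Since $\Sep(x,q)\subseteq\Sep(c,q)\cup D$, it then either meets $D$ or meets $\Sep(c,q)$ for every $q\in S$. By Proposition~\ref{prop:speed}(c),
\[ \Pr[N\le n]\le2Ar^{2n}\eta_j+4Ar^{2n}\nu(S,h_j)\le4A\omega\,r^{2n}. \]
Thus $\Pr[r^{-2N}\ge s]\le\min\{1,4A\omega/s\}\le\sqrt{4A\omega/s}$ for $0<s\le1$. Integrating over $s$ gives $\E r^{-2N}\le\min\{1,4\sqrt{A\omega}\}$. Substituting this in~\eqref{eq:yN} completes the proof.
\end{proof}

We can now bound the second budget.

\begin{lemma}\label{lem:penalty}
For every $e\in D$,
\[ \E\int_{t_0}^{\sigma}y(t,e)^p\,dt=O\bigl(32^pL\log(2A/\eps)\bigr). \]
\end{lemma}
\begin{proof}
Call epoch $j$ \emph{live} if $t_j<\sigma$ and $S(t_j,e)\ne\emptyset$. The sets $S(t,e)$ shrink with $t$, so the live epochs form an initial segment, and only they contribute to the integral. For a live epoch put $\omega_j=\nu(S(t_j,e),h_j)+\eta_j$. Suppose epoch $j+1$ is live. By~\eqref{eq:growth} and Proposition~\ref{prop:speed}(a), we have $\omega_{j+1}\ge\sqrt2\,\omega_j$, and the quantity $\omega$ of Proposition~\ref{prop:penalty} is at most $\omega_{j+1}$ throughout epoch $j$. In the last live epoch we bound the minimum in that proposition by $1$. Since $\tau_j/t_j\le2^p$, we get
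\[ \int_{t_0}^{\sigma}y(t,e)^p\,dt\le2^{p+1}Z^*V,\qquad\text{where }\ V=1+\sum_{j\text{ live}}\min\{1,A\omega_j\}^{1/4}. \]

We divide the live epochs into three groups. Those with $\omega_j\le1/A$ contribute $O(1)$ to $V$, since $\omega_j$ grows geometrically. For the same reason, at most $2\log(2A/\eps)+1$ of them have $1/A<\omega_j<2/\eps$.

Finally, consider a live epoch with $\omega_j\ge2/\eps$, and condition on the history up to its start. As $j<j^*$, we have $\eta_j\le1/\eps$, and so $\nu(S(t_j,e),h_j)\ge1/\eps$. By (W1), the cuts arriving at the leaf of $c$ during this epoch contain a Poisson set of intensity $\eps h_j$. By Proposition~\ref{prop:speed}(b), with probability at least $1/2$ they remove all of $S(t_j,e)$ from that leaf. In that case epoch $j+1$ is not live. So the number of epochs in the third group is stochastically dominated by a geometric random variable of mean $2$.

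Altogether $(\E V^2)^{1/2}=O(\log(2A/\eps))$. The lemma follows from the Cauchy--Schwarz inequality applied to $\E[Z^*V]$.
\end{proof}

\begin{theorem}\label{thm:main}
With an $(\eps,A,M)$-admissible weight rule, Algorithm~\ref{alg:grow} has ratio
\[ O\Bigl(\bigl(A\log(2A/\eps)\bigr)^{1/p}\,(1+M+32^p\eps)\,\log k\Bigr). \]
\end{theorem}
\begin{proof}
We first bound the total gain. Let $G_t$ be the gain in the common leaf of $x$ and $c$ just before time $t\le\sigma$. For $z\in\{x,c\}$, the sum $\sum_iG_t(i,z_i)$ is the expected rate of decrease of the logarithm of the number of centers in the leaf of $z$. By~\eqref{eq:comp}, $\E\int_{t_0}^\sigma\sum_iG_t(i,z_i)\,dt\le\log k$. If $(i,\theta)\in D$, then every cut on axis $i$ has $\theta$ on the same side as $x_i$ or on the same side as $c_i$. Hence $G_t(i,\theta)\le G_t(i,x_i)+G_t(i,c_i)$, and
\begin{equation}\label{eq:gain}
\E\int_{t_0}^\sigma\!\!\int G_t\,d\mu\,dt\le2\log k.
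\end{equation}

Put $K=32(A\log(2A/\eps))^{1/p}$. For a splitting cut $e=(i,\theta)\in D$, apply (W3) with $u=\delta_iy(t,e)/(K\delta)$. The other cuts have $y(t,e)=0$. Since $de=\delta_i\,d\mu$, for $t<\sigma$ in epoch $j$ we obtain
\[ \int_Dw_t(e)\,y(t,e)\,de\le K\delta\int\Bigl(M\,G_t(e)+2\eps\,\phi_j(e)^p+\frac{A}{K^p}\cdot\frac{\delta_i^p}{\delta^p}\,y(t,e)^p\Bigr)d\mu(e). \]
Integrate over $t<\sigma$ and take expectations. The first term is bounded by~\eqref{eq:gain}. The second contributes at most $2\eps\,\E\Phi$, because every $j<j^*$ has $\tau_j\delta^p\le1$. The third contributes $O(L)$ by Lemma~\ref{lem:penalty} and the choice of $K$, because $(\delta_i/\delta)^p\,d\mu$ is a probability measure. By~\eqref{eq:early} and Lemma~\ref{lem:Phi},
\[ \E\bigl[\|x-T(x)\|\,\mathbf 1_{\mathcal{E}}\bigr]\le K\delta\,\bigl(2M\log k+8\cdot32^p\eps L+O(L)\bigr). \]
Adding the bound of Lemma~\ref{lem:late} proves the theorem.
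\end{proof}

Together with Lemma~\ref{lem:basic}, this gives the following. For $p=2$ it matches the $\Omega(\log k)$ lower bound of~\cite{MS21}, and Theorem~\ref{thm:lower} below gives such a bound for every $p$.

\begin{corollary}\label{cor:basic}
With the basic rule, Algorithm~\ref{alg:grow} has ratio $O(32^p\log k)$. In particular, $\Pi_p(k)=O(\log k)$ for $1\le p\le2$.
\end{corollary}

\section{The Optimal Dependence on $p$}\label{sec:large}
By Corollary~\ref{cor:basic}, for the upper bound we may assume $p\ge2$. We construct a rule with $\eps=32^{-p}$, $A=2^{O(p)}$ and small $M$. Set
\[ P=12p,\qquad m=2+\log\min\{P,\log k\}. \]
A dyadic interval $J$ on an axis will be sampled with weight $|J|^p$. The next lemma chooses a threshold inside it.

\begin{lemma}\label{lem:region}
For every leaf and every interval $J\subseteq[0,1]$ on an axis $i$, there is a probability density $f_J$ supported on $\{\theta\in J:\phi(i,\theta)\ge|J|/8\}$ with the following properties.
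\begin{enumerate}
\item[(a)] $|J|f_J(\theta)\le12mP$ for all $\theta$.
\item[(b)] If $(i,\theta)$ splits the leaf, then $|J|f_J(\theta)\le16m\,\Gamma_J(\theta)+8m2^{-P}$, where $\Gamma_J(\theta)=\int f_J(\theta')\gamma_i(\theta,\theta')\,d\theta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:level}, the permitted support has measure at least $|J|/2$. Let $F(\theta)$ be the fraction of the centers $q$ of the leaf with $q_i>\theta$. We may assume that $F\le1/2$ on at least half of the permitted support, since otherwise we can replace $F$ by $1-F$ and exchange left and right.

On that half put $\ell(\theta)=\min\{P,\log(1/F(\theta))\}$. Either $F(\theta)=0$ or $F(\theta)\ge1/k$, so $\ell$ takes values in $[1,\min\{P,\log k\}]\cup\{P\}$. Hence $\lfloor\log\ell\rfloor$ takes at most $m$ values. Let $H$ be its level set of largest measure. Then $|H|\ge|J|/(4m)$, and there is $\lambda\in[1,P]$ with $\lambda\le\ell<2\lambda$ on $H$.

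Let $s(\theta)$ be the fraction of $H$ to the left of $\theta$. We take the distribution on $H$ with distribution function
\[ \Psi(\theta)=\frac{\exp(2\lambda s(\theta))-1}{\exp(2\lambda)-1}. \]
Since $\exp(2\lambda)-1\ge\lambda4^\lambda$ for $\lambda\ge1$, its density on $H$ satisfies
\begin{equation}\label{eq:density}
|H|f_J(\theta)=2\lambda\Psi(\theta)+\frac{2\lambda}{\exp(2\lambda)-1}\le2\lambda\Psi(\theta)+2\cdot4^{-\lambda}.
\end{equation}
The right side is at most $3P$, which gives (a).

For (b) we may assume $\theta\in H$, and we know that $F(\theta)>0$. Every $\theta'\in H$ to the left of $\theta$ has $0<F(\theta')\le1/2$. So it splits the leaf, and $\gamma_i(\theta,\theta')=\log(1/F(\theta'))\ge\lambda$. Therefore $\lambda\Psi(\theta)\le\Gamma_J(\theta)$.

If $2\lambda>P$, then $4^{-\lambda}\le2^{-P}$. If $2\lambda\le P$, then $4^{-\lambda}<F\le1/2$ on all of $H$. Every $\theta'\in H$ then has at least a $4^{-\lambda}$ fraction of the centers on each side. So $\gamma_i(\theta,\theta')\ge-\log(1-4^{-\lambda})\ge4^{-\lambda}$, and hence $4^{-\lambda}\le\Gamma_J(\theta)$. In both cases~\eqref{eq:density} is at most $4\Gamma_J(\theta)+2\cdot2^{-P}$, which gives (b).
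\end{proof}

In epoch $j$, the \emph{refined rule} is
\[ w(i,\theta)=\eps\,\phi(i,\theta)^{p-1}+\sum_J|J|^pf_J(\theta),\qquad\eps=32^{-p}. \]
The sum is over the half-open dyadic intervals $J\subseteq[0,1)$ on axis $i$ of length at least $2^{-j-6}$.

\begin{lemma}\label{lem:refined}
For $p\ge2$, the refined rule is $(\eps,A,M)$-admissible with $A=1+24mP\,8^{p-1}$ and $M=16m$.
\end{lemma}
\begin{proof}
Fix $e=(i,\theta)$. At most one $J$ of each length has $f_J(\theta)>0$, and every such $J$ has $|J|\le8\phi(e)$. Since $p\ge2$, a sum of $|J|^{p-1}$ or of $|J|^p$ over distinct dyadic lengths is at most twice its largest term. So (W1) follows from Lemma~\ref{lem:region}(a).

For (W2), note that an interval $I$ contains, up to endpoints, a dyadic interval $J$ with $|J|\ge|I|/4$. If $|J|\ge2^{-j-6}$, then $w(I)\ge|J|^p\ge(|I|/4)^p$. Otherwise $|I|<2^{-j-4}$, so $\phi\ge2^{-j}\ge16|I|$ everywhere. Then $w(I)\ge32^{-p}16^{p-1}|I|^p\ge(|I|/8)^p$.

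For (W3), let $e$ be a splitting cut and let $u\ge0$. We divide $w(e)u$ into three parts. The first is $\eps\phi^{p-1}u\le\eps\phi^p+u^p$. By Lemma~\ref{lem:region}(a), the intervals with $|J|<u$ contribute at most $24mP\,u^p$. By Lemma~\ref{lem:region}(b), the intervals with $|J|\ge u$ contribute at most
\[ \sum_{J:\,f_J(\theta)>0}|J|^p\bigl(16m\,\Gamma_J(\theta)+8m2^{-P}\bigr)\le16m\,G(e)+16m2^{-P}(8\phi(e))^p. \]
For $p\ge2$ we have $16m\le16(2+\log(12p))\le2^{4p}$. So the last term is at most $2^{-5p}\phi(e)^p=\eps\phi(e)^p$. Adding the three parts gives (W3).
\end{proof}

Running time below refers to the real-number model, with unit cost for elementary functions and for uniform random reals. Let $\Delta$ be the ratio of the largest to the smallest $\ell_\infty$ distance between two centers.

\begin{theorem}\label{thm:upper}
For every $1\le p\le\infty$ and every set of $k\ge2$ centers in $\R^d$, there is a random threshold tree with $k$ leaves and ratio
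\[ O\bigl(\log k\cdot\log(1+\min\{p,\log k\})\bigr). \]
It can be sampled in expected time polynomial in $k$, $d$ and $\log\Delta$. In particular, $\Pi_p(k)$ satisfies the same bound.
\end{theorem}
\begin{proof}
Recall that we may assume $p\le\max\{2,\log d\}$. For $p\le2$ use Corollary~\ref{cor:basic}. For $p>2$ use the refined rule. It has $A=2^{O(p)}$, $\log(2A/\eps)=O(p)$ and $32^p\eps=1$, so Theorem~\ref{thm:main} gives the ratio $O(m\log k)$.

We now bound the time. By Proposition~\ref{prop:survive}, the algorithm reaches epoch $j$ with probability at most $k^2\exp(-(8\Delta)^{-p}(t_j-t_0))$. As $r\ge2^{p/2}$, this decays doubly exponentially once $j$ exceeds $O(\log(kd\Delta))$. In epoch $j$, the continuous function $\phi(i,\cdot)$ agrees at each point with one of the linear functions $2^l$ or $\pm2^l(\theta-o_i)$, where $l$ is an integer with $|l|\le j$ and $o$ is one of the $j$ pivots drawn on the way to the leaf. So it has polynomially many linear pieces, and we can integrate $\phi^{p-1}$ and sample from it in polynomial time. This covers the basic rule.

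For the refined rule, propose splitting cuts at rate $A\phi^{p-1}$ and accept a proposal $e$ with probability $w(e)/(A\phi(e)^{p-1})$. Evaluating $w(e)$ involves only $j+7$ dyadic intervals, and each $f_J$ is explicit. Each proposal is accepted with probability at least $\eps/A=2^{-O(p)}$, which is inverse polynomial in $d$, and $k-1$ proposals are accepted in total.
\end{proof}

\subsection{Lower Bound for Every $p$}
We now show that the factor $\log(1+\min\{p,\log k\})$ is necessary. The bound holds for all threshold trees, including those that depend on the data and choose new medians for their leaves.

\begin{theorem}\label{thm:lower}
For all $k\ge2$ and $1\le p\le\infty$, we have $\Pi_p(k)=\Omega\bigl(\log k\cdot\log(1+\min\{p,\log k\})\bigr)$.
\end{theorem}
\begin{proof}
Since $\Pi_p(k)\ge1$, we may assume that $k$ exceeds a large absolute constant. We read $1/p$ as $0$ when $p=\infty$. Set
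\[ \rho=\frac1{\log k},\qquad B=\min\Bigl\{2p,\frac{\log k}{16}\Bigr\}\ge2,\qquad N=\Bigl\lfloor\frac{\ln B}{\rho}\Bigr\rfloor,\qquad d=\lceil k^{1/4}\rceil. \]
It suffices to prove $\Pi_p(k)=\Omega(N)$.

Let $\pi$ be the distribution on $\{0,\dots,N\}$ whose tail $F(a)=\pi(\{a,\dots,N\})$ equals $2^{-\ell_a}$ for $1\le a\le N$, where $\ell_a=\exp(\rho a)\in[1,B]$. Then $\pi(0)\ge1/2$ and $\pi(N)\ge2^{-B}\ge k^{-1/16}$. For $1\le a<N$ we have $\ell_{a+1}-\ell_a\ge\rho\ell_a$ and $\rho\ell_a\le1$. So $\pi(a)/F(a)\ge1-2^{-\rho\ell_a}\ge\rho\ell_a/2$. As $\pi(N)=F(N)$, we conclude that
\begin{equation}\label{eq:tail}
\pi(a)\ge\frac\rho2\,F(a)\log\frac1{F(a)}\qquad(1\le a\le N).
\end{equation}
In particular, $\min_a\pi(a)\ge(\rho/2)k^{-1/16}\ge k^{-1/8}$.

The \emph{boundary} $\partial I$ of an interval $I=\{a,\dots,b\}$ is $\{a\}$ if $a\ge1$, is $\{b\}$ if $a=0$ and $b<N$, and is empty otherwise. A \emph{box} is a product $Q=I_1\times\dots\times I_d$ of such intervals. Its boundary $\partial Q$ consists of the $z\in Q$ with $z_i\in\partial I_i$ for some $i$. We write $\pi^d$ for the product measure.

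\begin{claim}\label{claim:iso}
If a box $Q$ has $\pi^d(Q)\le k^{-1/8}$, then $\pi^d(\partial Q)\ge\pi^d(Q)/50$.
\end{claim}
\begin{proof}
We first show that an interval $I=\{a,\dots,b\}$ of mass $s$ has $\pi(\partial I)\ge(\rho/6)\,s\log(1/s)$. This is trivial for the full interval. If $a\ge1$, then $s\le F(a)\le1/2$. The function $s\log(\mathrm e/s)$ is increasing on $(0,1]$, so
\[ s\log(1/s)\le F(a)\log(\mathrm e/F(a))\le3F(a)\log(1/F(a)), \]
and~\eqref{eq:tail} applies. If $a=0$ and $b<N$, then $s\log(1/s)\le\frac32(1-s)\le\frac32F(b)$. Moreover $\pi(b)\ge(\rho/2)F(b)$, by~\eqref{eq:tail} when $b\ge1$ and by $\pi(0)\ge1/2$ when $b=0$. This proves the bound for intervals. Multiplying over the coordinates gives
\[ 1-\frac{\pi^d(\partial Q)}{\pi^d(Q)}=\prod_i\Bigl(1-\frac{\pi(\partial I_i)}{\pi(I_i)}\Bigr)\le\exp\Bigl(-\frac\rho6\log\frac1{\pi^d(Q)}\Bigr)\le\exp(-1/48)\le\frac{49}{50}.\qedhere \]
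\end{proof}

Draw $k$ centers independently from $\pi^d$. For large $k$, the following hold together with positive probability.
\begin{enumerate}
\item[(i)] For every box $Q$, the fractions of the centers in $Q$ and in $\partial Q$ are within $k^{-1/3}$ of $\pi^d(Q)$ and $\pi^d(\partial Q)$, respectively.
\item[(ii)] Every two centers are at distance at least $Nd^{1/p}/8$.
\end{enumerate}
Indeed, by Hoeffding's inequality, (i) fails with probability at most $4(N+1)^{2d}\exp(-2k^{1/3})=o(1)$. Two centers differ by $N$ in a given coordinate with probability $2\pi(0)\pi(N)\ge2^{-B}$. By a Chernoff bound, except with probability $k^2\exp(-k^{3/16}/8)=o(1)$, every pair differs by $N$ in at least $d2^{-B-1}$ coordinates. This gives (ii), since $(B+1)/p\le3$.

Fix such centers. For each center $c$, put into $X$ the two points $c+\mathbf 1$ and $c-\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, together with $2k$ copies of $c$. Then $0<\OPT_p(X)\le2kd^{1/p}$.

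Let $T$ be a threshold tree with at most $k$ leaves. If two centers share a leaf, then by (ii) their copies cost at least $2k\cdot Nd^{1/p}/8$, and we are done. So assume that each leaf contains exactly one center. That center makes up at least half of the points of its leaf, so by the triangle inequality it is an optimal median for the leaf. Hence $\cost_p(X,T)=\sum_{x\in X}\|x-T(x)\|$.

The region of each node is a product of real intervals and contains a center, so it meets $\{0,\dots,N\}^d$ in a box. By (i), the box of a leaf has mass at most $1/k+k^{-1/3}\le k^{-1/8}$. On each root-to-leaf path, mark the first node whose box has mass at most $k^{-1/8}$. The marked boxes partition the grid. One cut multiplies the mass of a box by at least $\min_a\pi(a)\ge k^{-1/8}$. So every marked box has mass at least $k^{-1/4}$, and there are at most $k^{1/4}$ of them. By Claim~\ref{claim:iso} and (i), the number of centers that lie on the boundary of their marked box is at least
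\[ k\bigl(1/50-k^{1/4}\cdot k^{-1/3}\bigr)\ge k/100. \]

Let $c$ be such a center, with $c_i\in\partial I_i$. Then $c_i-1$ or $c_i+1$ belongs to $\{0,\dots,N\}\setminus I_i$. So $c-\mathbf 1$ or $c+\mathbf 1$ lies outside the region of the marked node and is assigned to another center. By (ii) it costs at least $(N/8-1)d^{1/p}$. Therefore
\[ \frac{\cost_p(X,T)}{\OPT_p(X)}\ge\frac{N/8-1}{200}=\Omega(N).\qedhere \]
\end{proof}

\section{Conclusions}\label{sec:conc}
Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the price of explainability for $k$-medians in every $\ell_p$ norm up to an absolute constant. We have not tried to make that constant small. For $\ell_1$ the price is $(1+o(1))\ln k$~\cite{GPSY23}, and the leading constant for the Euclidean norm is open. A second question is whether our ratio can be maintained under insertions and deletions of centers, with the polylogarithmic recourse obtained in~\cite{MPS25}. It would also be interesting to know the price for symmetric norms other than $\ell_p$.

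\end{document}
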